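# A short proof of the Gerasimov–Potyagailo theorems on maps into relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerasimov and Potyagailo proved that relative hyperbolicity pulls back along quasi-isometric and polynomially distorted maps, with control of the parabolic subgroups. They also described the fibres of the Floyd map. We prove both results directly from the definition of a convergence action. The boundary of the source group is given by one explicit metric, and the parabolic subgroups are controlled by the finiteness of separated subsets of a compact metric space. The pull-back theorem needs no Floyd boundaries, asymptotic cones or structure theory of relatively hyperbolic groups.

## 1. Introduction

### Statements

The groups $G,H,\Gamma$ are finitely generated and carry left-invariant word metrics $d$. We write $|g|=d(1,g)$, $N_R$ for the closed $R$-neighbourhood, $B_R=N_R(1)$, and $[x,y]$ for any geodesic from $x$ to $y$. Radii are integers, and rays are geodesic. The stabilizer of a point $p$ in $\Gamma$ is $\Gamma_p$.

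An action on a compact Hausdorff space is *3-discontinuous* if it is properly discontinuous on distinct triples, and *2-cocompact* if it is cocompact on distinct pairs. A point is *parabolic* if the limit set of its stabilizer is a single point, necessarily the point itself. For a nondecreasing function $\alpha$, a map $\varphi:H\to G$ is *$\alpha$-isometric* if
$$d(\varphi x,\varphi y)\le\alpha(d(x,y))\quad\text{and}\quad d(x,y)\le\alpha(d(\varphi x,\varphi y)).$$

Throughout, $G$ acts 3-discontinuously and 2-cocompactly on a compact Hausdorff space $T$ with at least three points. This is the dynamical form of relative hyperbolicity. The constant $\lambda\in(0,1)$, defined in Lemma 2, depends only on this action and the word metric of $G$.

**Theorem 1.** *Let $\varphi:H\to G$ be $\alpha$-isometric, where*
$$\sum_k\alpha(2k)\lambda^k<\infty.\tag{1}$$
*Then there are a metrizable compactification $Y=H\sqcup S$, a continuous map $\varphi_*:S\to T$ and a constant $C$ with the following properties.*

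*(a) Left multiplication extends to a 3-discontinuous, 2-cocompact action of $H$ on $Y$, and hence on the compact space $S$.*

*(b) If $p\in S$ is parabolic, then so is $q=\varphi_*p$, and for some $h\in H$,*
$$\varphi(H_p\,h)\subset N_C\big(G_q\,\varphi(h)\big).$$

*(c) There are finitely many orbits of parabolic points in $S$. Each contains a point for which (b) holds with $h=1$.*

If $S$ has fewer than three points, limit sets are understood in $Y$.

Every polynomial, and indeed every subexponential function, satisfies (1). So Theorem 1 gives Theorems B and C of [GP]. The conclusion there is worded as: $\varphi(H_p)$ lies in a uniformly bounded neighbourhood of a right coset of $G_q$. Part (b) gives the bound $C+\alpha(|h|)$ for every $p$. Part (c) gives the single bound $C$ for a full system of peripheral subgroups. To have one bound for all $p$ at once, the element $h$ is necessary, even when $\varphi$ is an isometry (Section 6).

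A *Floyd function* is a positive, nonincreasing, summable function $f$ with $f(n)/f(n+1)$ bounded. Give each edge $\{x,y\}$ of the Cayley graph the length $f(\min\{|x|,|y|\})$, and let $\overline G_f=G\sqcup\partial_fG$ be the completion of $G$ in the resulting path metric. The *Floyd map* $F:\partial_fG\to T$, when it exists, is given by the continuous extension of the inclusion $G\to G\sqcup T$. The topology on $G\sqcup T$ is recalled in Lemma 1.

**Theorem 2.** *The Floyd map exists if $\inf_n f(n)/\lambda^n>0$. Whenever it exists, the fibre over a parabolic point $p$ is the boundary of $G_p$ in $\overline G_f$, and every other fibre has at most one point.*

The first sentence is Gerasimov's Floyd map theorem [Ge2]. The second is Theorem A of [GP].

### Previous proofs

Druţu [Dr] proved the quasi-isometry invariance of relative hyperbolicity using asymptotic cones. As noted in [GP], the group-theoretic statement for quasi-isometric embeddings can also be extracted from [Dr] and [BDM]. Mackay and Sisto [MS] treat subexponential distortion: they pull back metric relative hyperbolicity and then apply Druţu's theorem to obtain peripheral subgroups. The recent extension to totally disconnected groups [MT] also follows Druţu's argument.

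The proof in [GP] is dynamical. It relies on the Floyd map theorem [Ge2] and on Karlsson's work [Ka]. It also relies on the main theorem of [Ge1], which gives geometrical finiteness and shows that parabolic subgroups are finitely generated and undistorted. From there it matches Floyd completions of $H$ and $G$, passes to a quotient, compares shortcut metrics, and studies hulls and horocycles.

### What is new

The contribution is the proof, which has two main simplifications.

1. We construct $Y$ by completing $H$ in the explicit metric (2). This replaces the two Floyd completions, the extension lemmas, the quotient and the shortcut metrics. One inclusion, (3), then transfers both 2-cocompactness and the information about parabolic points.
2. We define horospheres so that those containing the identity are indexed by a separated, hence finite, set (Lemma 5). This replaces [Ge1] and the theory of hulls and horocycles. We never need parabolic subgroups to be finitely generated or undistorted.

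The supporting ideas are known, and we prove the forms we use. Lemma 1 is the attractor sum of [Ge2]. Lemma 2 is Frink's chain argument [Fr], which Gerasimov applied in this setting. Lemmas 3 and 4 are versions of the visibility arguments in [Ka, Ge2, GP]. One direction of Lemma 6 is Tukia's theorem that parabolic points are not conical [Tu2]. The idea of using all $H$-translates of $\varphi$ comes from [GP], where it is applied to an equivalence relation.

We quote only the standard equivalence of definitions of a convergence action [Bo, Tu1]. A sequence $g_n\to\infty$ *collapses*, with *attractor* $a$ and *repeller* $b$, if $g_nx\to a$ uniformly on compact sets not containing $b$. An action on a compact metrizable space with at least three points is 3-discontinuous if and only if every sequence $g_n\to\infty$ has a collapsing subsequence. The limit set of a subgroup is then the set of attractors of its collapsing sequences.

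## 2. Viewpoints

A *compactification* of $\Gamma$ is a compact metric space $(X,\rho)$ containing $\Gamma$ as a dense set of isolated points, such that left multiplication extends to an action by homeomorphisms. Put $\partial X=X\setminus\Gamma$. For $x,y\in X$ and $\varepsilon>0$, let
$$I_\varepsilon(x,y)=\{g\in\Gamma:\rho(g^{-1}x,g^{-1}y)>\varepsilon\}.$$
This is the set of viewpoints from which $x$ and $y$ look more than $\varepsilon$ apart. It has three formal properties.

* **(I1)** $I_\varepsilon(gx,gy)=gI_\varepsilon(x,y)$, and $I_{\varepsilon+\delta}(x,z)\subset I_\varepsilon(x,y)\cup I_\delta(y,z)$.
* **(I2)** For fixed $g$, the condition $g\in I_\varepsilon(x,y)$ is open in $(x,y)$.
* **(I3)** Given $\varepsilon$ and $R$, there is $\delta>0$ such that $N_R(I_\varepsilon(x,y))\subset I_\delta(x,y)$ for all $x,y$.

Property (I3) holds because the finitely many elements of $B_R$ act uniformly continuously.

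We call $X$

* *expansive*, with constant $c>0$, if $I_c(x,y)\ne\emptyset$ whenever $x\ne y$;
* *visual* if for every $\varepsilon>0$ there is $r(\varepsilon)$ such that $I_\varepsilon(x,y)\subset N_{r(\varepsilon)}([x,y])$ for every geodesic $[x,y]$ in $\Gamma$.

Expansivity is equivalent to 2-cocompactness, since a set of distinct pairs is relatively compact exactly when $\rho$ is bounded away from zero on it. It suffices to check expansivity for pairs in $\partial X$. Indeed, if $c<\rho(1,X\setminus\{1\})$, then $x\in I_c(x,y)$ for all $x\in\Gamma$ and $y\ne x$.

**Lemma 1.** *The set $G\sqcup T$ has a compact metrizable topology, extending that of $T$, in which collapsing sequences converge to their attractors. The closure $X$ of $G$ is an expansive compactification in which $I_\varepsilon(x,y)$ is finite for all $x,y\in G$ and $\varepsilon>0$. The limit set in $T$ of a subgroup $P$ is $\overline P\setminus P$.*

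*Proof.* Take a compact set of distinct pairs in $T$ that meets every orbit of such pairs. By Urysohn's lemma and compactness, finitely many continuous functions $T\to[0,1]$ suffice to separate each of its pairs. Their $G$-translates form a countable family $(u_j)$ separating the points of $T$. So $T$ is metrizable.

Fix distinct $t_1,t_2,t_3\in T$, and extend $u_j$ to $G$ by
$$u_j(g)=\operatorname{median}\big(u_j(gt_1),u_j(gt_2),u_j(gt_3)\big).$$
These functions and the indicator functions of the elements of $G$ inject $G\sqcup T$ into a countable product of intervals. Take the induced topology. The points of $G$ are isolated, and $T$ keeps its topology.

If $(g_n)$ collapses with attractor $a$, then $g_nt_i\to a$ for at least two values of $i$, so $g_n\to a$. Hence every sequence in $G\sqcup T$ has a convergent subsequence, and limit sets are as stated.

Moreover, $(hg_nk)$ then collapses with attractor $ha$, for any $h,k\in G$. Passing to collapsing subsequences, we deduce that $g_n\to a\in T$ always implies $hg_nk\to ha$. With $k=1$, this shows that $G$ acts by homeomorphisms. With $h=1$, it shows that $\rho(gx,gy)\to0$ as $g\to\infty$, for fixed $x,y\in G$. So $I_\varepsilon(x,y)$ is finite.

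Finally, $\partial X$ is a closed invariant subset of $T$, so $X$ is expansive. ∎

**Lemma 2.** *For this $X$ there is $\lambda\in(0,1)$ with the following property. Given $\varepsilon,L>0$, there is $\kappa>0$ such that*
$$\sum_{i=0}^{n-1}\lambda^{d(g,x_i)}\ge\kappa$$
*whenever $x_0,\dots,x_n\in G$ satisfy $d(x_i,x_{i+1})\le L$, and $g\in I_\varepsilon(x_0,x_n)$.*

*Proof.* Let $c$ be an expansivity constant. The open sets $\{(x,y):s\in I_c(x,y)\}$, for $s\in G$, cover the compact set $\{\rho\ge\varepsilon\}$. Taking a finite subcover and translating, we find $D(\varepsilon)\ge1$ with
$$I_\varepsilon(x,y)\subset N_{D(\varepsilon)}(I_c(x,y))\quad\text{for all }x,y.$$
Put $D=D(c/3)$ and $\lambda=2^{-1/D}$. At the cost of a factor $\lambda^{D(\varepsilon)}$ in $\kappa$, we may assume that $\varepsilon=c$.

By Lemma 1 and equivariance, there is $M$ such that $I_{c/3}(x,y)\subset N_M(x)$ whenever $d(x,y)\le L$. We prove by induction on $n$ that the sum $W$ is at least $\lambda^M$. The case $n=0$ is vacuous.

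Choose $j<n$ so that the sums over $i<j$ and over $i>j$ are each at most $W/2$. By (I1), $g$ lies in one of
$$I_{c/3}(x_0,x_j),\qquad I_{c/3}(x_j,x_{j+1}),\qquad I_{c/3}(x_{j+1},x_n).$$
In the middle case $d(g,x_j)\le M$, and we are done. In the first case, $g$ is within $D$ of some $g'\in I_c(x_0,x_j)$. Induction, applied to $g'$ and $x_0,\dots,x_j$, gives $W/2\ge\lambda^D\lambda^M=\lambda^M/2$. The last case is the same. ∎

**Lemma 3.** *Let $\varphi$ be as in Theorem 1. For every $\varepsilon>0$ there is $R$ such that*
$$I_\varepsilon(\varphi x,\varphi y)\subset N_R(\varphi[x,y])$$
*for every geodesic $[x,y]$ in $H$. In particular, taking $\varphi=\mathrm{id}_G$, the compactification $X$ is visual.*

*Proof.* Let $g\in I_\varepsilon(\varphi x,\varphi y)$ and $m=d(g,\varphi[x,y])$. At most $\alpha(2k)+1$ vertices of $[x,y]$ have their image at distance $k$ from $g$. Lemma 2, with $L=\alpha(1)$, gives
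$$\kappa\le\sum_{k\ge m}(\alpha(2k)+1)\lambda^k.$$
By (1), this bounds $m$. ∎

## 3. Rays and horospheres

In this section $X$ is any visual compactification of any finitely generated group $\Gamma$. We will apply the results to both $G$ and $H$.

**Lemma 4.**

*(a) Every $p\in\partial X$ is the limit of a ray from $1$. If a ray $\gamma$ converges to $p$, then $I_\varepsilon(\gamma(0),p)\subset N_{r(\varepsilon)}(\gamma)$.*

*(b) If $g_n\to a\in\partial X$ and $g_n^{-1}\to b$, then $(g_n)$ collapses with attractor $a$ and repeller $b$. Hence the action is 3-discontinuous, and the limit set of a subgroup $P$ is $\overline P\setminus P$.*

*Proof.* Write $r=r(\varepsilon)$. The endpoints of a geodesic missing $B_r$ are $\varepsilon$-close.

(a) Take $x_n\to p$ with $x_n\in\Gamma$. After passing to a subsequence, the geodesics $[1,x_n]$ converge pointwise to a ray $\gamma$. For $m>r$ and large $n$ we have $\rho(\gamma(m),x_n)\le\varepsilon$. So $\gamma$ converges to $p$. The second assertion follows from (I2).

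(b) We claim that if $|g|>2r$, then every $x\in X$ satisfies
$$\rho(x,g^{-1})\le\varepsilon\quad\text{or}\quad\rho(gx,g)\le\varepsilon.$$
By density we may assume $x\in\Gamma$. If both inequalities fail, then $[x,g^{-1}]$ and $[gx,g]$ meet $B_r$. Thus $|gx|\ge|x|+|g|-2r$ and $|x|\ge|gx|+|g|-2r$. Adding gives $|g|\le2r$, which proves the claim.

Now take $g=g_n$. On a compact set omitting $b$, the first alternative fails for small $\varepsilon$ and large $n$. So the second holds there, as required. ∎

Call $p\in\partial X$ a *cusp* if $I_\varepsilon(1,p)$ is finite for every $\varepsilon>0$. By (I1) and visuality, the base point $1$ may be replaced by any element of $\Gamma$. Define the *horospheres* at $p\in\partial X$ by
$$Z_{\varepsilon,R}(p)=\{g\in\Gamma: I_\varepsilon(g,p)\subset N_R(g)\}.$$
They satisfy $Z_{\varepsilon,R}(gp)=gZ_{\varepsilon,R}(p)$. In particular, they are $\Gamma_p$-invariant.

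**Lemma 5.**

*(a) If $p$ is a cusp and $R=3r(\varepsilon/2)$, then every ray from $1$ to $p$ eventually lies in $Z_{\varepsilon,R}(p)$.*

*(b) Suppose that $X$ is expansive with constant $c$. Fix any $R$, and write $Z=Z_{c/2,R}$. Then $E=\{p\in\partial X:1\in Z(p)\}$ is finite. Moreover, there is $C$ such that $Z(p)\subset N_C(\Gamma_p\,g)$ for all $p\in\partial X$ and $g\in Z(p)$.*

*Proof.* (a) Let $\gamma$ be the ray, $r=r(\varepsilon/2)$, and $g\in I_\varepsilon(\gamma(n),p)$. By Lemma 4(a), $g$ is within $r$ of $\gamma[n,\infty)$, so $|g|\ge n-r$. For large $n$, this excludes $g$ from the finite set $I_{\varepsilon/2}(1,p)$. Then $g\in I_{\varepsilon/2}(1,\gamma(n))$ by (I1), so $g$ is within $r$ of some $\gamma(m)$ with $m\le n$. Since $m\ge n-2r$, we get $d(g,\gamma(n))\le3r$.

(b) For distinct $p,q\in E$,
$$\emptyset\ne I_c(p,q)\subset I_{c/2}(1,p)\cup I_{c/2}(1,q)\subset B_R.$$
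By (I3), $1\in I_\delta(p,q)$ for some $\delta>0$ independent of $p$ and $q$. So $E$ is a $\delta$-separated subset of a compact space, and is finite.

Choose $C$ so that any two points of $E$ in the same orbit are related by an element of $B_C$. If $g,g'\in Z(p)$, then $g^{-1}p$ and $g'^{-1}p$ lie in $E$. So $sg^{-1}p=g'^{-1}p$ for some $s\in B_C$, which says that $g's\in\Gamma_p\,g$. ∎

**Lemma 6.** *Suppose that $X$ is expansive. Then the cusps are exactly the parabolic points, and they form finitely many orbits. Every ray from $1$ to a cusp $p$ stays within bounded distance of $\Gamma_p$.*

*Proof.* Let $p$ be a cusp, and apply Lemma 5 with $\varepsilon=c/2$ and $R=3r(c/4)$. It shows that the orbit of $p$ meets the finite set $E$. It also shows that any ray from $1$ to $p$ stays within bounded distance of a coset $\Gamma_p\,g$, and hence of $\Gamma_p$. So $\Gamma_p$ is infinite.

For any $\delta>0$ and $u\in\Gamma_p$, the inequality $\rho(u,p)>\delta$ says that $u^{-1}$ lies in the finite set $I_\delta(1,p)$. So $\Gamma_p$ accumulates only at $p$, and $p$ is parabolic.

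Conversely, let $p$ be parabolic, and suppose that some $I_\varepsilon(1,p)$ contains a sequence $k_n\to\infty$. We may assume that $k_n^{-1}\to a$ and $k_n^{-1}p\to b$. These are distinct points of $\partial X$.

Fix $u\in\Gamma_p$. Since $I_{\varepsilon/2}(1,u)$ is finite, for large $n$ we have $k_n\in I_{\varepsilon/2}(u,p)=uI_{\varepsilon/2}(1,p)$. So $k_n$ and $u^{-1}k_n$ both lie within $r=r(\varepsilon/2)$ of a fixed ray from $1$ to $p$. Their lengths differ by at most $|u|$, and therefore
$$|k_n^{-1}uk_n|=d(u^{-1}k_n,k_n)\le|u|+4r.$$
After passing to a diagonal subsequence, $k_n^{-1}uk_n$ is eventually a constant $\theta(u)$, for every $u\in\Gamma_p$. The map $\theta$ is an injective homomorphism. Its image fixes $a$ and $b$, because
$$\theta(u)a=\lim k_n^{-1}u=a,\qquad \theta(u)b=\lim k_n^{-1}up=b.$$
The first limit uses the finiteness of all the sets $I_\delta(1,u)$.

Any infinite subgroup fixing $a$ and $b$ contains a collapsing sequence with attractor $a$ and repeller $b$. Indeed, take a sequence in it as in Lemma 4(b). A common fixed point other than the repeller must be the attractor, so this sequence or its inverse will do.

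Apply this to $\theta(\Gamma_p)$. Since $a$ is not isolated, some $v=\theta(u)$ maps a closed neighbourhood of $a$ omitting $b$ onto a proper subset of itself. So $v$ has infinite order. The same observation now shows that $\langle v\rangle$ has both $a$ and $b$ as limit points. But $\langle v\rangle$ is conjugate to a subgroup of $\Gamma_p$, which has only one limit point. This contradiction shows that $p$ is a cusp. ∎

## 4. Proof of Theorem 1

Let $(X,\rho)$ be the compactification of $G$ from Lemma 1. It is expansive, with constant $c$, and it is visual by Lemma 3. For $h\in H$, recentre $\varphi$ at $h$:
$$\varphi_h(x)=\varphi(h)^{-1}\varphi(hx).$$
Define a metric on $H$ by
$$\sigma(x,y)=\max\Big\{\tau(x,y),\ \sup_{h\in H}\rho(\varphi_hx,\varphi_hy)\Big\},\tag{2}$$
where $\tau(x,x)=0$ and $\tau(x,y)=2^{-\min\{|x|,|y|\}}$ for $x\ne y$. The ultrametric $\tau$ serves only to keep the points of $H$ distinct and isolated. Let $Y$ be the completion of $(H,\sigma)$, and let $S=Y\setminus H$.

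**Step 1: $Y$ is a visual compactification of $H$.**

For fixed $k\in H$, we have
$$\varphi_h(kx)=\varphi_h(k)\,\varphi_{hk}(x),\qquad|\varphi_h(k)|\le\alpha(|k|).$$
As $h$ varies, $\varphi_h(k)$ therefore ranges over finitely many uniformly continuous maps of $X$. Also $\tau(kx,ky)\le2^{|k|}\tau(x,y)$. So $x\mapsto kx$ is uniformly continuous for $\sigma$, and the action extends to $Y$.

Suppose that $x,y\in H$ and $\sigma(x,y)>\varepsilon$. Then either $\min\{|x|,|y|\}<\log_2(1/\varepsilon)$, or $\varphi(h)\in I_\varepsilon(\varphi(hx),\varphi(hy))$ for some $h$. In the second case, Lemma 3 gives $z\in[x,y]$ with $d(\varphi(h),\varphi(hz))\le R$, so $|z|\le\alpha(R)$. In both cases $[x,y]$ meets a ball $B_r$, where $r$ depends only on $\varepsilon$.

Applying this to terminal segments of geodesics from $1$, we see that every point of $H$ is $\varepsilon$-close to the finite set $B_{r+1}$. So $Y$ is compact. By equivariance it is visual, and by Lemma 4 the action is 3-discontinuous. We write $J_\varepsilon$ for the sets of viewpoints defined by $(Y,\sigma)$.

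**Step 2: transfer of viewpoints.**

Each $\varphi_h$ is 1-Lipschitz from $\sigma$ to $\rho$, so it extends to $Y$. Hence $\varphi=\varphi(1)\varphi_1$ extends to a continuous map $\varphi_*:Y\to X$, and $\varphi_h(\xi)=\varphi(h)^{-1}\varphi_*(h\xi)$ for all $\xi\in Y$. Since $x_n\to\infty$ implies $\varphi(x_n)\to\infty$, we have $\varphi_*(S)\subset T$.

Both terms in (2) extend to pseudometrics on $Y$ dominated by $\sigma$, so they are continuous. Thus (2) holds on all of $Y$, with $\tau=0$ on $S\times S$.

We claim that for every $\varepsilon>0$ there are $R$ and $\delta>0$ such that
$$I_\varepsilon(\varphi_*\xi,\varphi_*\eta)\subset N_R\big(\varphi(J_\delta(\xi,\eta))\big)\quad\text{for all }\xi,\eta\in Y.\tag{3}$$
Take $R$ from Lemma 3, and then $\delta$ from (I3). Let $g$ belong to the left side. By (I2), $g\in I_\varepsilon(\varphi x,\varphi y)$ for some $x,y\in H$. So $d(g,\varphi(h))\le R$ for some $h\in H$. By (I3), $\varphi(h)\in I_\delta(\varphi_*\xi,\varphi_*\eta)$. This means that
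$$\delta<\rho\big(\varphi_h(h^{-1}\xi),\varphi_h(h^{-1}\eta)\big)\le\sigma(h^{-1}\xi,h^{-1}\eta).$$
So $h\in J_\delta(\xi,\eta)$, which proves (3).

**Step 3: 2-cocompactness.**

From now on, $R$ and $\delta$ are the constants in (3) for $\varepsilon=c/2$. Let $\xi,\eta\in S$ be distinct. By (2), $\varphi_*(h\xi)\ne\varphi_*(h\eta)$ for some $h$. By (3) and the expansivity of $X$, the set $J_\delta(h\xi,h\eta)=hJ_\delta(\xi,\eta)$ is nonempty. So $Y$ is expansive, and (a) is proved.

**Step 4: parabolic points.**

Lemma 6 now applies to both $X$ and $Y$. Let $p\in S$ be parabolic, hence a cusp, and let $q=\varphi_*p$. By (3), $I_\varepsilon(\varphi(1),q)$ is finite for every $\varepsilon$. So $q$ is a cusp, hence parabolic.

By Lemma 5(a), there is $R'$, independent of $p$, such that the horosphere $Z^Y_{\delta,R'}(p)$ is nonempty. Let $h$ be any of its elements. By (3),
$$\varphi\big(Z^Y_{\delta,R'}(p)\big)\subset Z^X_{c/2,R''}(q),\qquad R''=R+\lceil\alpha(R')\rceil.$$
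The horosphere on the left contains $H_p\,h$. By Lemma 5(b), the one on the right lies in $N_C(G_q\,\varphi(h))$, with $C$ independent of $p$ and $h$. This proves (b).

There are finitely many orbits of parabolic points by Lemma 6. Since $1\in Z^Y_{\delta,R'}(h^{-1}p)$, part (b) holds at the point $h^{-1}p$ with $1$ in place of $h$. This proves (c). ∎

## 5. Proof of Theorem 2

Let $X$ again be the compactification from Lemma 1. Suppose that $f(n)\ge\beta\lambda^n$ for some $\beta>0$. Apply Lemma 2 with $g=1$ and $L=1$. If $x,y\in G$ and $\rho(x,y)>\varepsilon$, then every path from $x$ to $y$ has Floyd length at least $\beta\kappa$. So the inclusion $G\to X$ is uniformly continuous for the Floyd metric, and it extends to $\overline G_f$.

Now let $f$ be any Floyd function for which $F$ exists. Let $\xi\in\partial_fG$ and $p=F(\xi)$. Choose $x_n\to\xi$, with $x_n\in G$, such that the geodesics $[1,x_n]$ converge pointwise to a ray $\gamma_\xi$. The Floyd distance from $\gamma_\xi(m)$ to $\xi$ is at most $\sum_{k\ge m}f(k)$. So $\gamma_\xi$ converges to $\xi$ in $\overline G_f$, and to $p$ in $X$. Since $f(n)\to0$, every sequence $g_n\to\infty$ within bounded word distance of $\gamma_\xi$ also converges to $\xi$.

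If $p$ is parabolic, Lemma 6 provides such a sequence in $G_p$. So $\xi$ lies in the boundary of $G_p$. Conversely, by continuity $F$ maps the boundary of $G_p$ into its limit set $\{p\}$.

If $p$ is not parabolic, then by Lemma 6 some $I_\varepsilon(1,p)$ contains a sequence $g_n\to\infty$. By Lemma 4(a), this one sequence lies within bounded distance of $\gamma_\xi$ for every $\xi\in F^{-1}(p)$. It therefore converges to every such $\xi$, so there is only one. ∎

## 6. The element $h$ in Theorem 1(b) is necessary

This example is not used in the proofs. It shows that no choice of $S$ gives one constant $C$ such that, for every parabolic $p$, the set $\varphi(H_p)$ itself lies within $C$ of a right coset of a parabolic stabilizer.

Let $G=H=A*\langle t\rangle$ with $A=\mathbb Z^2$, generated by $t$ and a basis of $A$. Let $T$ be the Bowditch boundary relative to $A$, so that the parabolic stabilizers are the conjugates of $A$. Fix $a\in A\setminus\{1\}$. Let $\varphi$ invert each $t$-syllable of a normal form that immediately follows a syllable equal to $a$. This is an involution preserving adjacency, hence an isometry.

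Put $A_n=t^{-n}At^n$. In a convergence action, every $\mathbb Z^2$ subgroup fixes a parabolic point, by the classification of elementary subgroups [Tu1]. So $A_n\subset H_p$ for some parabolic $p$. The map $\varphi$ fixes every element of $A_n$ except $t^{-n}at^n$, which it sends to $w=t^{-n}at^{-n}$.

Suppose that $\varphi(A_n)\subset N_C(Pg)$, where $P$ is a conjugate of $A$. This neighbourhood is a finite union of right cosets of $P$. So $P\cap A_n$ is infinite, and $P=A_n$. Both $1$ and $w$ lie within $C$ of $A_ng$, so $d(w,A_n)\le2C$. But for every $b\in A$,
$$d(t^{-n}bt^n,w)=|t^{-n}b^{-1}at^{-n}|\ge2n.$$
Hence $C\ge n$.
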